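\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\vect}{\mathbf{vec}}
\newcommand{\Jb}{\mathcal{J}_{\mathrm{band}}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\pagestyle{plain}
\title{Simple transitive 2-representations of bimodules\\ over the dual numbers with arbitrary apex}
\author{Claude}
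\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple transitive 2-representations of the 2-category of bimodules over the dual numbers are known when the apex is finite. We treat the remaining apex, the infinite cell of band bimodules. Apart from one explicit family of rank $1$, these 2-representations correspond bijectively to simple equivariant actions of the Temperley--Lieb category. Their underlying algebras are exactly the self-injective algebras. In particular, all ranks occur. Their growth rate is at least $2$, and we list those of growth rate $2$ in terms of affine Dynkin diagrams. We also reduce the same classification problem for cyclic radical square zero Nakayama algebras to the case of the dual numbers.
\end{abstract}

\maketitle

\section{Introduction and description of the results}

A basic task in any representation theory is to determine the simple objects. For finitary 2-representations, this role is played by the \emph{simple transitive} 2-representations of Mazorchuk and Miemietz \cite{MM5}. To such a 2-representation one attaches a two-sided cell, its \emph{apex} \cite{CM}, and the classification is then carried out one apex at a time. Most of the available methods need the apex to be finite.

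A natural test case beyond this setting is the 2-category $\mathscr{D}$ of all finite dimensional bimodules over the dual numbers $D=\Bbbk[x]/(x^2)$, where $\Bbbk$ is algebraically closed of characteristic $0$. By \cite{Jo2}, it has just one infinite two-sided cell, the cell $\Jb$ of band bimodules. Jonsson \cite{Jo3} proved that a simple transitive 2-representation of $\mathscr{D}$ with finite apex is a cell 2-representation of rank $2$ or has rank $1$. She conjectured existence and uniqueness in rank $1$. Jonsson and Stroi\'nski \cite{JS} proved this conjecture as part of a study of radical square zero Nakayama algebras, again for finite apex. To our knowledge, the apex $\Jb$ has not been treated.

The present paper removes the hypothesis on the apex. Our main result, Theorem~\ref{mainthm} in Subsection~\ref{s-main}, parametrizes all simple transitive 2-representations with apex $\Jb$ up to equivalence. The outcome is very different from the finite case. The algebras underlying these 2-representations are precisely the self-injective algebras, and every simple transitive 2-representation of every fiat 2-category gives rise to one of them. Our parametrization is therefore by linear algebra data and not by normal forms, as normal forms would entail a classification of all self-injective algebras. We do obtain normal forms when the natural generator $B_2(1)$ acts with the least possible spectral radius, which is $2$. Finally, Theorem~\ref{thm-nak} transfers the classification, for every apex, to the Nakayama algebras considered in \cite{JS}.

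We build on several known ideas. The passage from nilpotent operators to $\SL$ is the categorical Jacobson--Morozov theorem of Andr\'e, Kahn and O'Sullivan \cite{AK}. Semisimplification is also used by Paegelow \cite{Pa}, for the (finite) minimal cell of modules over a Taft algebra. \emph{Semisimple} module categories over $\Rep(\SL)$ were classified by Etingof and Ostrik \cite{EO}, extending work of Bichon \cite{Bi}, and Section~\ref{s-two} is an equivariant version of their analysis. Our proof of self-injectivity is modelled on Skryabin's argument for comodule algebras \cite{Sk} and on the Perron--Frobenius method of \cite{KMMZ}. The idea of measuring the non-projective part of tensor powers is taken from Benson and Symonds \cite{BS}.

Section~\ref{s-pre} fixes the terminology. Section~\ref{s-bim} constructs the 2-representations and states the main theorem, and Section~\ref{s-comb} contains the main estimates. Statement (i) of Theorem~\ref{mainthm} is proved in Section~\ref{s-dich}, statements (ii) and (iii) in Section~\ref{s-real}, and statement (iv) in Section~\ref{s-two}. Nakayama algebras are the subject of Section~\ref{s-nak}.

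\section{Preliminaries}\label{s-pre}

\subsection{2-representations}
Throughout, $\Bbbk$ is algebraically closed of characteristic $0$. Algebras and modules are finite dimensional, and all functors and 2-functors are $\Bbbk$-linear.

A category $\cM$ is \emph{finitary} if it is equivalent to $B$-proj for an algebra $B$. We choose $B$ basic and call it the \emph{underlying algebra}. The \emph{rank} of $\cM$ is the number of isomorphism classes of indecomposable objects. All our 2-representations are finitary. A nonzero 2-representation is \emph{simple transitive} if its only stable ideals are zero and the whole category. By strictification, see \cite[Section~2.3]{MMMTZ}, we may treat a 2-category with one object as a monoidal category, and its 2-representations as module categories.

An endofunctor of $B$-proj extends to a right exact endofunctor of $B$-mod, which we denote by the same symbol. Natural transformations, and hence adjunctions, extend as well.

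\subsection{Action matrices}
Let $P_1,\dots,P_r$ be the indecomposable projective $B$-modules and $L_1,\dots,L_r$ their tops. The \emph{action matrix} $[F]$ of an endofunctor $F$ of $B$-proj has as its $(i,j)$-entry the multiplicity of $P_i$ in $FP_j$.

We use the following parts of the Perron--Frobenius theorem. The spectral radius $d$ of an irreducible non-negative matrix is a simple eigenvalue, with strictly positive left and right eigenvectors. It decreases strictly if we decrease an entry or pass to a proper principal submatrix. If $-d$ is an eigenvalue, then it is simple and the graph of the matrix is bipartite.

\subsection{$\Gamma$-categories}\label{s-gamma}
Let $\Gamma$ be the abstract group $\Bbbk^\times$. It is divisible, so every homomorphism from $\Gamma$ to a finite group is trivial. We write $\Hom(\Gamma,\Bbbk)$ for the space of homomorphisms to the additive group of $\Bbbk$.

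A \emph{$\Gamma$-category} is a finitary category $\cM$ with an action of $\Gamma$, that is, a finitary module category over the category $\vect^\Gamma$ of $\Gamma$-graded spaces. The $\Gamma$-equivariant endofunctors of $\cM$ and their equivariant natural transformations form an additive, idempotent split monoidal category $\mathcal{E}(\cM)$.

Actions of $\Gamma$ on the category $\vect$ of vector spaces are classified by $H^2(\Gamma,\Bbbk^\times)$. Equivariant functors between two such actions are projective representations of $\Gamma$ whose cocycle is the quotient of the two given cocycles, cf.\ \cite[Chapter~7]{EGNO}. Since $\Bbbk^\times$ is divisible and $H_2(\Gamma,\mathbb{Z})=\bigwedge^2\Gamma$, taking commutators identifies $H^2(\Gamma,\Bbbk^\times)$ with the group $\Alt(\Gamma)$ of alternating bicharacters $\Gamma\times\Gamma\to\Bbbk^\times$. We denote the $\Gamma$-category given by $\beta\in\Alt(\Gamma)$ by $\vect_\beta$. Then $\mathcal{E}(\vect_\beta)\simeq\Rep(\Gamma)$.

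\subsection{Temperley--Lieb data}\label{s-tl}

\begin{definition}
A \emph{TL-datum} $\tau=(\cM,F,\eta,\varepsilon)$ consists of a $\Gamma$-category $\cM$, an object $F\in\mathcal{E}(\cM)$, and morphisms $\eta:\Id\to FF$ and $\varepsilon:FF\to\Id$ in $\mathcal{E}(\cM)$ with
\begin{equation}\label{eq-tl}
\varepsilon F\circ F\eta=\id_F=F\varepsilon\circ\eta F,\qquad \varepsilon\circ\eta=-2.
\end{equation}
It is \emph{simple} if $\cM\neq0$ and the only $F$-stable ideals of $\cM$ are $0$ and $\cM$. An \emph{equivalence} of TL-data is an equivariant equivalence $\Phi:\cM\to\cM'$ together with an equivariant isomorphism $\Phi F\cong F'\Phi$ which intertwines $\eta,\varepsilon$ with $\eta',\varepsilon'$.
\end{definition}

Thus, apart from equivariance, a TL-datum is an algebra $B$ with a self-dual $B$-$B$-bimodule whose loop value is $-2$.

Let $\mathcal{S}=\Rep(\SL)$, and let $V\in\mathcal{S}$ be the natural module, with basis $v,w$. Let $\varepsilon$ be the skew form on $V$ with $\varepsilon(v\otimes w)=1$, and put $\eta(1)=w\otimes v-v\otimes w$. These maps satisfy \eqref{eq-tl}. By classical invariant theory, $\mathcal{S}$ is the additive idempotent completion of the Temperley--Lieb category with loop value $-2$. This means that, for an additive, idempotent split monoidal category $\mathcal{E}$, evaluation at $(V,\eta,\varepsilon)$ is an equivalence from the groupoid of monoidal functors $\mathcal{S}\to\mathcal{E}$ to the groupoid of triples in $\mathcal{E}$ satisfying \eqref{eq-tl}; see \cite[Theorem~2.1 and Remark~2.2]{EO}.

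\section{Band bimodules and the main result}\label{s-bim}

\subsection{The 2-category $\mathscr{D}$}
Let $\mathscr{D}$ be the 2-category with one object given by $D$-$D$-bimodules and $\otimes_D$. We follow the notation of \cite{Jo3}. The indecomposable bimodules are
\begin{itemize}
\item the projective bimodule $D\otimes_\Bbbk D$;
\item the string bimodules $W_k$, $S_k$, $N_k$ and $M_k$, where $k\geq0$;
\item the band bimodules $B_k(\lambda)$, where $k\geq1$ and $\lambda\in\Gamma$.
\end{itemize}
By \cite{Jo2}, the two-sided cells form a chain
\[
\mathcal{J}_{\Bbbk\text{-split}}>_J\mathcal{J}_0>_J\mathcal{J}_1>_J\mathcal{J}_2>_J\dots>_J\Jb ,
\]
where $\mathcal{J}_{\Bbbk\text{-split}}=\{D\otimes_\Bbbk D,W_0,S_0,N_0\}$, $\mathcal{J}_0=\{M_0\}$ and $\mathcal{J}_k=\{W_k,S_k,N_k,M_k\}$ for $k\geq1$, while $\Jb$ consists of all band bimodules. The \emph{apex} of a nonzero 2-representation is the largest cell which it does not annihilate.

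Let $\mathscr{I}$ consist of all bimodule maps which factor through a bimodule without band summands. As $\Jb$ is the minimal cell, $\mathscr{I}$ is a two-sided ideal of $\mathscr{D}$. The 2-representations with apex $\Jb$ are exactly the nonzero 2-representations of $\mathscr{D}/\mathscr{I}$.

\subsection{The quotient $\mathscr{D}/\mathscr{I}$}
Let $\mathcal{U}$ be the category of pairs $(X,e)$, where $e$ is a nilpotent operator on a vector space $X$. It is monoidal, the operator on a tensor product being $e\otimes1+1\otimes e'$.

\begin{lemma}\label{lem-quot}
There is a monoidal equivalence $\vect^\Gamma\boxtimes\,\mathcal{U}\simeq\mathscr{D}/\mathscr{I}$ which sends the Jordan block of size $k$, placed in degree $\lambda$, to $B_k(\lambda)$.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the category of pairs $(X,t)$ with $t\in\mathrm{GL}(X)$, with tensor product $(X\otimes X',t\otimes t')$. By the Jordan decomposition, $(\lambda,(X,e))\mapsto(X,\lambda\exp(e))$ defines a monoidal equivalence $\vect^\Gamma\boxtimes\,\mathcal{U}\simeq\mathcal{R}$.

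Let $\mathsf{B}(X,t)$ be the free left module $D\otimes X$ with right action $(b\otimes y)x=bx\otimes ty$. The isomorphisms $(b\otimes y)\otimes(1\otimes y')\mapsto b\otimes y\otimes y'$ make $\mathsf{B}:\mathcal{R}\to\mathscr{D}$ a monoidal functor. It sends Jordan blocks to band bimodules, so $\mathcal{R}\to\mathscr{D}/\mathscr{I}$ is essentially surjective.

A bimodule map $f:\mathsf{B}(X,t)\to\mathsf{B}(X',t')$ has the form $f(1\otimes y)=1\otimes f_0y+x\otimes f_1y$, where $f_0t=t'f_0$ and $f_1$ is arbitrary. It remains to show that $f\in\mathscr{I}$ if and only if $f_0=0$. If $f_0=0$, then $f$ factors through a semisimple bimodule, so $f\in\mathscr{I}$.

For the converse, associate to a bimodule $Y$ the representation
\[
K(Y)=\big(Y/\mathrm{rad}\,Y\rightrightarrows\mathrm{rad}\,Y/\mathrm{rad}^2\,Y\big)
\]
of the Kronecker quiver given by the two actions of $x$. The additive functor $K$ sends $D\otimes_\Bbbk D$ and $M_k$ to preprojective representations, $W_k$ to preinjective ones, $S_k$ and $N_k$ to the tubes at $0$ and $\infty$, and band bimodules to the other tubes. There are no nonzero maps from regular to preprojective representations, from preinjective to regular ones, or between different tubes. Hence $f\in\mathscr{I}$ implies $K(f)=0$, that is, $f_0=0$.
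\end{proof}

Consequently, a 2-representation of $\mathscr{D}/\mathscr{I}$ is the same as a $\Gamma$-category $\cM$ together with a monoidal functor $\mathcal{U}\to\mathcal{E}(\cM)$.

Let $e\in\mathfrak{sl}_2$ be given by $ew=v$ and $ev=0$. Restriction to $e$ is a monoidal functor $\mathcal{S}\to\mathcal{U}$. It is essentially surjective, since $\Sym^mV$ restricts to a Jordan block of size $m+1$. We view $v$ as a morphism $\Bbbk\to V$ in $\mathcal{U}$. The next lemma is well known, cf.\ \cite{AK}.

\begin{lemma}\label{lem-jm}
The monoidal category $\mathcal{U}$ is generated by $\mathcal{S}$ and $v$. If $(v)$ is the tensor ideal generated by $v$, then $\mathcal{S}\to\mathcal{U}/(v)$ is an equivalence.
\end{lemma}

\begin{proof}
For $X,Y\in\mathcal{S}$, the space $\Hom_{\mathcal{U}}(X,Y)$ is the kernel of $e$ on $\Hom_\Bbbk(X,Y)$. It is therefore the direct sum, over $m\geq0$, of the spaces of highest weight vectors of weight $m$. This grading respects composition and tensor products, and its part of degree $0$ is $\Hom_{\mathcal{S}}(X,Y)$. The morphism $v$ has degree $1$. Every morphism of degree $m$ equals $f\circ(v^{\otimes m}\otimes\id_X)$ for some $f\in\Hom_{\mathcal{S}}(V^{\otimes m}\otimes X,Y)$. Hence $(v)$ is the part of positive degree, and both claims follow.
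\end{proof}

\subsection{Two constructions}\label{s-constr}
Let $\mathbf{M}$ be a 2-representation with apex $\Jb$. Restriction to $\mathcal{S}$ gives a TL-datum $(\cM,F,\eta,\varepsilon)$ with $F=\mathbf{M}(B_2(1))$, and $v$ gives a morphism $\Id\to F$, also denoted $v$. By Lemma~\ref{lem-jm} and Subsection~\ref{s-tl}, two such 2-representations are equivalent if and only if there is an equivalence of their TL-data which respects $v$. We call the spectral radius $d(\mathbf{M})$ of $[F]$ the \emph{growth rate} of $\mathbf{M}$.

A TL-datum $\tau$ defines a monoidal functor $\mathcal{U}\to\mathcal{U}/(v)\simeq\mathcal{S}\to\mathcal{E}(\cM)$, and hence a 2-representation $\mathbf{T}_\tau$ of $\mathscr{D}/\mathscr{I}$. The map $\tau\mapsto\mathbf{T}_\tau$ is a bijection between equivalence classes of TL-data and equivalence classes of 2-representations of $\mathscr{D}/\mathscr{I}$ in which $v=0$.

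For $\beta\in\Alt(\Gamma)$ and $a\in\Hom(\Gamma,\Bbbk)$, let $\mathbf{E}_{\beta,a}$ be the 2-representation on $\vect_\beta$ given by the monoidal functor
\[
\mathcal{U}\to\Rep(\Gamma),\qquad (X,e)\mapsto\big(X,\ \lambda\mapsto\exp(a(\lambda)e)\big).
\]
It has $v\neq0$. It is simple transitive because $\vect$ has no proper nonzero ideals.

\subsection{The main result}\label{s-main}

\begin{theorem}\label{mainthm}
\begin{enumerate}[$($i$)$]
\item The 2-representations $\mathbf{E}_{\beta,a}$, for $\beta\in\Alt(\Gamma)$ and $a\in\Hom(\Gamma,\Bbbk)$, and $\mathbf{T}_\tau$, for $\tau$ running through the equivalence classes of simple TL-data, form a complete and irredundant list of simple transitive 2-representations of $\mathscr{D}$ with apex $\Jb$.
\item A nonzero basic algebra underlies a simple transitive 2-representation of $\mathscr{D}$ with apex $\Jb$ if and only if it is self-injective.
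\item Let $\mathbf{N}$ be a simple transitive 2-representation of a fiat 2-category $\mathscr{C}$. Then $\bigoplus_{\mathtt{j}\in\mathscr{C}}\mathbf{N}(\mathtt{j})$ carries a simple transitive 2-representation of $\mathscr{D}$ with apex $\Jb$ such that the functors by which $\mathscr{D}$ acts and those by which $\mathscr{C}$ acts have the same additive closure.
\item Every simple transitive 2-representation $\mathbf{M}$ of $\mathscr{D}$ with apex $\Jb$ has $d(\mathbf{M})\geq2$. Those with $d(\mathbf{M})=2$ have semisimple underlying algebra. Their equivalence classes correspond bijectively to the choices of $\beta\in\Alt(\Gamma)$ and of a type, a graph and a parameter from the following table.
\end{enumerate}
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
type & graph of $[F]$ & parameter\\ \hline
$\mathbf{E}_{\beta,a}$ & $\tilde A_0$ & $a\in\Hom(\Gamma,\Bbbk)$\\
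Jordan & $\tilde A_0$, $\tilde A_1$ & $a\in\Hom(\Gamma,\Bbbk)$\\
unipotent & $\tilde A_0$, $\tilde A_1$ & $0\neq a\in\Hom(\Gamma,\Bbbk)$, up to a scalar\\
diagonal & $\tilde A_m$ $(m\geq0)$ & $\chi\in\Hom(\Gamma,\Bbbk^\times)$, up to inversion\\
tree & $\tilde D_m$ $(m\geq4)$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$ & none
\end{tabular}
\end{center}
\end{theorem}

Here $\tilde A_0$ and $\tilde A_1$ stand for the matrices $[2]$ and $\left[\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right]$. The simple TL-data with semisimple underlying algebra, of arbitrary growth rate, are made explicit in Proposition~\ref{prop-ss}.

The finite apexes are covered by \cite[Theorem~1]{Jo3} and by \cite[Conjecture~2]{Jo3}, proved in \cite{JS}. These give the first two items of the following statement.

\begin{cor}\label{cor-all}
Up to equivalence, the simple transitive 2-representations of $\mathscr{D}$ are
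\begin{itemize}
\item the cell 2-representations with apex $\mathcal{J}_{\Bbbk\text{-}\mathrm{split}}$;
\item for each $k\geq1$, one of rank $1$ and one of rank $2$ with apex $\mathcal{J}_k$;
\item those listed in Theorem~\ref{mainthm}(i).
\end{itemize}
\end{cor}

\section{Combinatorial estimates}\label{s-comb}

In this section, $\mathbf{M}$ is a 2-representation with apex $\Jb$, with TL-datum $(\cM,F,\eta,\varepsilon)$ and underlying algebra $B$. Put $A=[F]$ and $d=d(\mathbf{M})$. The functor $F$ is self-adjoint, so it is exact on $B$-mod.

\subsection{A criterion for simplicity}

\begin{lemma}\label{lem-simple}
The following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item $\mathbf{M}$ is simple transitive.
\item The matrix $A$ is irreducible and, for each nonzero morphism $f$ in $\cM$, there is $m\geq0$ such that $F^m(f)$ is not in the radical of $\cM$.
\item The TL-datum of $\mathbf{M}$ is simple.
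\end{enumerate}
\end{lemma}

\begin{proof}
Each band bimodule is a summand of some $B_1(\lambda)\otimes_DB_2(1)^{\otimes m}$. Hence an ideal is $\mathscr{D}$-stable as soon as it is stable under $F$ and $\Gamma$.

Assume (a). Being divisible, $\Gamma$ fixes each of the finitely many isomorphism classes of indecomposable objects. So, for fixed $j$, the morphisms which factor through $\mathrm{add}\{F^mP_j\mid m\geq0\}$ form a nonzero $\mathscr{D}$-stable ideal. It follows that each $P_i$ is a summand of some $F^mP_j$. Also $A\neq0$, as $\Id$ is a summand of $F^2$. Thus $A$ is irreducible. Next, the morphisms $f$ such that $F^m(f)$ is radical for all $m\geq0$ form a proper $F$-stable ideal. It is $\Gamma$-stable, because $\Gamma$ acts by equivalences which commute with $F$. Hence it is zero, which gives (b).

Assume (b). A nonzero $F$-stable ideal contains a non-radical morphism, and hence the identity of some $P_j$. By irreducibility it contains the identities of all $P_i$. This gives (c), which clearly implies (a).
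\end{proof}

For the rest of this section, we assume that $\mathbf{M}$ is simple transitive. Fix strictly positive vectors $u'$ and $u$ with $u'A=du'$ and $Au=du$.

\subsection{Self-injectivity}

\begin{prop}\label{prop-si}
The algebra $B$ is self-injective.
\end{prop}

\begin{proof}
Let $\nu$ be the Nakayama functor, so that $I_j=\nu P_j$ are the indecomposable injective modules. For $P$ projective we have, naturally in $X\in B$-mod,
\begin{align*}
\Hom(X,F\nu P)&\cong\Hom(FX,\nu P)\cong\Hom(P,FX)^*\\
&\cong\Hom(FP,X)^*\cong\Hom(X,\nu FP).
\end{align*}
Therefore $FI_j\cong\bigoplus_iI_i^{\oplus A_{ij}}$.

Let $q_j:Q_j\to I_j$ be a projective cover, and define a matrix $C$ by $Q_j\cong\bigoplus_iP_i^{\oplus C_{ij}}$. Fix $m\geq0$. The multiplicities of the $P_i$ in $F^mQ_j$ form column $j$ of $A^mC$. Their multiplicities in the projective cover of $F^mI_j$ form column $j$ of $CA^m$. Since $F^m(q_j)$ is surjective, the matrix $A^mC-CA^m$ is non-negative. But
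\[
u'(A^mC-CA^m)u=d^mu'Cu-d^mu'Cu=0,
\]
so this matrix is zero. Hence $F^m(q_j)$ is a projective cover, for every $m$.

Choose a morphism $f:Q\to Q_j$ in $B$-proj with image $\ker q_j$. The image of $F^m(f)$ is $\ker F^m(q_j)$, which lies in the radical of $F^mQ_j$. So all $F^m(f)$ are radical, and $f=0$ by Lemma~\ref{lem-simple}. Thus each $I_j$ is projective.
\end{proof}

\subsection{The growth rate}

\begin{prop}\label{prop-growth}
We have $d\geq2$. If $d=2$, then $B$ is semisimple.
\end{prop}

\begin{proof}
Put $G=\Id\oplus F$ and write $(\Bbbk\oplus V)^{\otimes m}\cong\bigoplus_{s=0}^m(\Sym^sV)^{\oplus c_s}$. Comparing dimensions, we see that some $c_s$ is at least $3^m/(m+1)^2$. The multiplicity of the trivial module in $(\Bbbk\oplus V)^{\otimes 2m}$ is $\sum_sc_s^2$. Therefore
\begin{equation}\label{eq-many}
G^{2m}\text{ has at least }9^m/(m+1)^4\text{ copies of }\Id\text{ as direct summands.}
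\end{equation}

For $X\in B$-mod, set $\ell(X)=\sum_i[X:L_i]u_i$. By adjunction,
\[
[FL_j:L_i]=\dim\Hom(FP_i,L_j)=A_{ji}.
\]
Hence $\ell(FX)=d\,\ell(X)$ and $\ell(GX)=(1+d)\ell(X)$. Now \eqref{eq-many} gives $(1+d)^{2m}\geq9^m/(m+1)^4$ for all $m$, so $d\geq2$.

Write $X$ as the direct sum of a projective module and a module $X^\circ$ without nonzero projective summands, and set $\pi(X)=\ell(X^\circ)$. For an exact sequence $0\to X'\to X\to X''\to0$, we claim that
\begin{equation}\label{eq-sub}
\pi(X)\leq\pi(X')+\pi(X'').
\end{equation}
Indeed, the projective part $P'$ of $X'$ is injective by Proposition~\ref{prop-si}, so it splits off from $X$. The projective part of $X''$ is a quotient of $X/P'$, so it splits off from $X/P'$. This proves \eqref{eq-sub}.

As $B$ is self-injective, each $L_i$ is the image of a nonzero morphism $f_i$ between projective modules. By Lemma~\ref{lem-simple}, some $F^{m_i}(f_i)$ is not radical. Its image $F^{m_i}L_i$ then has a nonzero projective summand. Choose a positive integer $N$ with $N\geq m_i$ for all $i$. Each $F^{m_i}$ is a summand of $G^N$, and hence
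\[
c:=\max_i\frac{\pi(G^NL_i)}{\ell(L_i)}<(1+d)^N.
\]
The functor $G^N$ is exact and preserves projectives. Applying it to a composition series of $X^\circ$ and using \eqref{eq-sub}, we get
\[
\pi(G^NX)=\pi(G^NX^\circ)\leq c\,\ell(X^\circ)=c\,\pi(X).
\]
If $B$ is not semisimple, take $X$ with $\pi(X)>0$. By \eqref{eq-many},
\[
\frac{9^{Nm}}{(Nm+1)^4}\,\pi(X)\leq\pi(G^{2Nm}X)\leq c^{2m}\pi(X)\qquad\text{for all }m\geq1.
\]
Letting $m\to\infty$, we obtain $3^N\leq c<(1+d)^N$, that is, $d>2$.
\end{proof}

\section{The two constructions exhaust the apex $\Jb$}\label{s-dich}

By Subsection~\ref{s-constr} and Lemma~\ref{lem-simple}, the simple transitive 2-representations with apex $\Jb$ and $v=0$ correspond bijectively to simple TL-data, up to equivalence on both sides. It remains to consider a simple transitive $\mathbf{M}$ with apex $\Jb$ in which $v\neq0$. Fix such an $\mathbf{M}$.

Let $p:V\to\Bbbk$ be the morphism in $\mathcal{U}$ with $p(v)=0$ and $p(w)=1$. Evaluating on the basis, we find that
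\begin{equation}\label{eq-rel}
p\circ v=0,\qquad (p\otimes\id_V)\circ\eta=v,\qquad \id_V\otimes v-v\otimes\id_V=\eta\circ p.
\end{equation}
By the second relation, the induced transformation $p:F\to\Id$ is nonzero.

\begin{lemma}\label{lem-double}
For each $X\in\cM$, we have $FX\cong X\oplus X$.
\end{lemma}

\begin{proof}
By naturality, the subspaces $p_X\circ\Hom(Y,FX)\subseteq\Hom(Y,X)$ form a nonzero ideal of $\cM$. It is $F$-stable since $F(p_X)=p_{FX}\circ\sigma_X$, where $\sigma$ is induced by the flip of $V\otimes V$. By Lemma~\ref{lem-simple}, it contains all identities. So each $p_X$ is a split epimorphism. The same argument applies to the subspaces $\Hom(FX,Y)\circ v_X$, because $F(v_X)=\sigma_X\circ v_{FX}$. So each $v_X$ is a split monomorphism.

Since $p_Xv_X=0$, we can write $FX\cong X\oplus H\oplus X$ so that $v_X$ is the inclusion of the first summand and $p_X$ is the projection onto the last one. Let $\iota:H\to FX$ and $\rho:FX\to H$ be the inclusion and the projection. The third relation in \eqref{eq-rel} reads $F(v_X)-v_{FX}=\eta_Xp_X$. As $p_X\iota=0$ and $\rho v_X=0$, we obtain
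\[
v_H=F(\rho)F(\iota)v_H=F(\rho)v_{FX}\iota=F(\rho)F(v_X)\iota=0.
\]
But $v_H$ is a split monomorphism. Hence $H=0$.
\end{proof}

By Lemma~\ref{lem-double}, the irreducible matrix $[F]$ is twice the identity matrix. So $\mathbf{M}$ has rank $1$ and growth rate $2$. By Proposition~\ref{prop-growth}, we have $\cM\simeq\vect_\beta$, for a unique $\beta\in\Alt(\Gamma)$.

Now $F$ is a two-dimensional $\Gamma$-module, and $v$, $p$, $\eta$ and $\varepsilon$ are invariant tensors. Choose $w\in F$ with $p(w)=1$. By \eqref{eq-rel}, the vectors $v,w$ form a basis and $\eta(1)=w\otimes v-v\otimes w$. As $\eta$ determines $\varepsilon$, this identifies $(F,\eta,\varepsilon,v)$ with $(V,\eta,\varepsilon,v)$.

The automorphism group of the latter quadruple is the stabilizer $\{\exp(ce)\mid c\in\Bbbk\}$ of $v$ in $\SL$. Hence $\lambda\in\Gamma$ acts as $\exp(a(\lambda)e)$ for some $a\in\Hom(\Gamma,\Bbbk)$, and $\mathbf{M}$ is equivalent to $\mathbf{E}_{\beta,a}$ by Subsection~\ref{s-constr}. Finally, the equivariant autoequivalences of $\vect_\beta$ are characters of $\Gamma$, and conjugation by a character does not change the $\Gamma$-module $F$ or its tensors. Since the stabilizer of $v$ is abelian, $a$ is uniquely determined by $\mathbf{M}$.

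This proves Theorem~\ref{mainthm}(i).

\section{Each self-injective algebra occurs}\label{s-real}

The condition $\varepsilon\circ\eta=-2$ can always be arranged by adding copies of the identity functor.

\begin{lemma}\label{lem-pad}
Let $G$ be an endofunctor of a nonzero finitary category $\cM$ which is adjoint to itself. Assume that $0$ and $\cM$ are the only $G$-stable ideals. Then there is a simple TL-datum on $\cM$ with trivial action of $\Gamma$ and with $F=G\oplus\Id^{\oplus4}$.
\end{lemma}

\begin{proof}
We give all functors the trivial equivariant structure. By the \emph{loop value} of a self-adjunction we mean the element $\varepsilon\circ\eta$ of the commutative algebra $Z=\End(\Id)$. A direct sum of self-adjunctions is a self-adjunction, and the loop values add up. Let $z$ be the loop value of some self-adjunction of $G$.

For $t\in Z$, take the entries of the matrices
\[
\begin{bmatrix}1&t\\0&1\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}1&-t\\0&1\end{bmatrix}
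\]
as the components of a counit and a unit for $\Id^{\oplus2}$. The matrices are mutually inverse, so this is a self-adjunction. Its loop value is the sum of the products of corresponding entries, which is $2-t^2$. Put $t_1=(z+7)/2$ and $t_2=\sqrt{-1}\,(z+5)/2$. Then $t_1^2+t_2^2=z+6$, so $F$ has a self-adjunction with loop value $z+4-t_1^2-t_2^2=-2$. The functors $F$ and $G$ have the same stable ideals, so the resulting TL-datum is simple.
\end{proof}

Let $B$ be a nonzero basic self-injective algebra, so that $B^*\cong B$ as left modules. Consider the endofunctor $G(X)=B\otimes_\Bbbk X$ of $B$-proj, with $B$ acting on the first factor. The natural isomorphisms
\[
\Hom_B(B\otimes_\Bbbk X,Y)\cong\Hom_\Bbbk(X,Y)\cong\Hom_B(X,B^*\otimes_\Bbbk Y)
\]
show that $G$ is adjoint to itself. If $f\neq0$, then $\id_B$ factors through $G(f)=\id_B\otimes f$. Hence there is no proper nonzero $G$-stable ideal. By Lemmas~\ref{lem-pad} and~\ref{lem-simple}, the algebra $B$ underlies a simple transitive 2-representation with apex $\Jb$. Together with Proposition~\ref{prop-si}, this proves Theorem~\ref{mainthm}(ii).

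Now let $\mathscr{C}$ and $\mathbf{N}$ be as in Theorem~\ref{mainthm}(iii), and put $\cM=\bigoplus_{\mathtt{j}}\mathbf{N}(\mathtt{j})$. A fiat 2-category has finitely many objects and finitely many isomorphism classes of indecomposable 1-morphisms, and taking adjoints permutes these classes. Let $G$ be the direct sum of the functors $\mathbf{N}(H)$, extended by zero to $\cM$, where $H$ runs through these classes. Then $G$ is adjoint to itself, and the $G$-stable ideals are the $\mathscr{C}$-stable ideals. So Lemma~\ref{lem-pad} gives a simple TL-datum $\tau$. The functors by which $\mathscr{D}$ acts in $\mathbf{T}_\tau$ have additive closure $\mathrm{add}\{F^m\mid m\geq0\}=\mathrm{add}\,G$. This proves Theorem~\ref{mainthm}(iii).

\section{2-representations of growth rate $2$}\label{s-two}

\subsection{Semisimple TL-data}
A \emph{$\Gamma$-graph} consists of a finite nonempty set $I$, of $\Gamma$-modules $F_{ij}$, and of non-degenerate invariant pairings $E_{ij}:F_{ij}\otimes F_{ji}\to\Bbbk$, for $i,j\in I$. Its graph is the one with the symmetric adjacency matrix $(\dim F_{ij})$. Define $\Gamma$-automorphisms $\theta_{ij}$ of $F_{ij}$ by
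\[
E_{ij}(y,z)=E_{ji}(z,\theta_{ij}y).
\]
Using this twice gives $E_{ij}(y,z)=E_{ij}(\theta_{ij}y,\theta_{ji}z)$, so $\theta_{ji}$ is the inverse transpose of $\theta_{ij}$. For $i\neq j$, the quadruple $(F_{ij},F_{ji},E_{ij},E_{ji})$ amounts, up to isomorphism, to the $\Gamma$-module $F_{ij}$ with an arbitrary automorphism $\theta_{ij}$.

To \emph{twist} a $\Gamma$-graph by characters $(\chi_i)_{i\in I}$ of $\Gamma$ means to multiply the action on each $F_{ij}$ by $\chi_i\chi_j^{-1}$. Without the group $\Gamma$, the following statement is due to Etingof and Ostrik \cite{EO}.

\begin{prop}\label{prop-ss}
Equivalence classes of simple TL-data with semisimple underlying algebra correspond bijectively to pairs consisting of $\beta\in\Alt(\Gamma)$ and a connected $\Gamma$-graph satisfying
\begin{equation}\label{eq-trace}
\sum_{j\in I}\tr\theta_{ij}=-2\qquad\text{for all }i\in I,
\end{equation}
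the latter taken up to isomorphism, relabelling of $I$ and twisting.
\end{prop}

\begin{proof}
As $\Gamma$ fixes the isomorphism classes of simple objects, $\cM\simeq\bigoplus_{i\in I}\vect_{\beta_i}$. A component $F_{ij}$ of $F$ is a projective representation of $\Gamma$ whose commutator bicharacter $\gamma$ is the quotient of $\beta_i$ and $\beta_j$. If $m=\dim F_{ij}>0$, then taking determinants gives $\gamma^m=1$. Every element of $\Gamma$ is an $m$-th power, so $\gamma=1$. Since $[F]$ is irreducible, all $\beta_i$ have a common value $\beta$.

Thus $\mathcal{E}(\cM)$ is the category of $I\times I$-matrices of $\Gamma$-modules. The morphism $\varepsilon$ is a family of invariant pairings $E_{ij}$. It is the counit of an adjunction exactly when all $E_{ij}$ are non-degenerate. In that case, the component of $\eta$ in $F_{ij}\otimes F_{ji}$ is $\sum_sy_s\otimes z_s$, for bases with $E_{ji}(z_t,y_s)=\delta_{st}$. As $\sum_sE_{ij}(y_s,z_s)=\tr\theta_{ij}$, the equation $\varepsilon\circ\eta=-2$ becomes \eqref{eq-trace}.

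Ideals of a semisimple category are generated by identities, so simplicity means connectedness. Finally, an equivariant equivalence between direct sums of copies of $\vect_\beta$ is a bijection of the index sets together with a character for each index. Conjugation by it is a relabelling followed by a twist.
\end{proof}

By Proposition~\ref{prop-growth} and Theorem~\ref{mainthm}(i), to prove Theorem~\ref{mainthm}(iv) it remains to list the $\Gamma$-graphs in Proposition~\ref{prop-ss} whose adjacency matrix $A$ has spectral radius $2$. All graphs $\tilde A_m$, for $m\geq0$, have spectral radius $2$. By the Perron--Frobenius theorem, if our graph contains one of them, then it equals it. Otherwise, it is a tree with at most one loop at each vertex. We go through these cases.

We will use that a two-dimensional $\Gamma$-module is either a sum of two characters, or a character tensored with the module
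\[
U_a:\ \lambda\mapsto\begin{bmatrix}1&a(\lambda)\\0&1\end{bmatrix},\qquad 0\neq a\in\Hom(\Gamma,\Bbbk).
\]
Here $U_a\cong U_{a'}$ if and only if $a$ and $a'$ are proportional.

\subsection{The graph $\tilde A_0$}
We have one form $E$ on a two-dimensional space, and twisting has no effect. Write $E=h\omega+s$, where $\omega$ is the standard skew form, $h\in\Bbbk$ and $s$ is symmetric. Direct computation gives
\[
\det E=h^2+\det s,\qquad \tr\theta=2-4h^2/\det E.
\]
So \eqref{eq-trace} holds if and only if $\det s=0$. Then $h\neq0$ and, after a change of basis, $E=\omega+\varphi\otimes\varphi$ for a linear form $\varphi$.

If $\varphi=0$, then $\Gamma$ acts by a homomorphism to $\SL$, taken up to conjugacy. Since $\Gamma$ has no characters of order $2$, the module is $\chi\oplus\chi^{-1}$ or $U_a$. Conjugacy under $\SL$ is the same as conjugacy under $\mathrm{GL}_2$, so we get the diagonal and the unipotent type.

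All nonzero $\varphi$ are conjugate under $\SL$. For such $\varphi$, the automorphism group of $E$ is $\{\pm1\}\times U$, where $U\cong\Bbbk$ is the stabilizer of $\varphi$ in $\SL$. The operator $\theta$ lies in this group and has trace $-2$. Moreover, $\theta\neq-1$ since $E$ is not skew. Hence $U=\{1+c(1+\theta)\mid c\in\Bbbk\}$. By divisibility, $\Gamma$ acts as
\begin{equation}\label{eq-jordan}
\lambda\mapsto1+a(\lambda)(1+\theta),\qquad\text{for some }a\in\Hom(\Gamma,\Bbbk).
\end{equation}
Every $a$ occurs. It is an invariant, since isomorphisms intertwine the operators $\theta$. This is the Jordan type.

\subsection{The graph $\tilde A_1$}
We have a two-dimensional $\Gamma$-module $F_{12}$ with an automorphism $\theta$, and \eqref{eq-trace} says that $\tr\theta=\tr\theta^{-1}=-2$. Since $\tr\theta^{-1}=\tr\theta/\det\theta$, this means that both eigenvalues of $\theta$ are $-1$. Twisting multiplies $F_{12}$ by a character. Swapping the vertices replaces $F_{12}$ by its dual and $\theta$ by its inverse transpose.

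If $\theta=-1$, we can twist $F_{12}$ to $1\oplus\chi$ or to $U_a$. Here $\chi$ is determined up to inversion and $a$ up to a scalar, and duality preserves these classes. We get the diagonal and the unipotent type.

If $\theta\neq-1$, its centralizer is $\Bbbk^\times\times\{1+c(1+\theta)\mid c\in\Bbbk\}$. So exactly one twist of $F_{12}$ has the form \eqref{eq-jordan}. The inverse of $1+c(1+\theta)$ is $1+c(1+\theta^{-1})$, and hence swapping the vertices does not change $a$. This is the Jordan type.

\subsection{The graphs $\tilde A_m$, where $m\geq2$}
Index the vertices by $\mathbb{Z}/(m+1)$, and let $y_i$ be the scalar $\theta_{i,i+1}$. Then \eqref{eq-trace} reads $y_i+y_{i-1}^{-1}=-2$. If one $y_i$ equals $-1$, then all do. Otherwise we get
\[
(y_i+1)^{-1}=(y_{i-1}+1)^{-1}-1\qquad\text{for all }i,
\]
and summing over $i$ gives the contradiction $m+1=0$. So $y_i=-1$ is the only solution. Each $F_{i,i+1}$ is a character, and the product $\chi$ of these characters is a complete invariant under twisting. Rotations of the cycle fix $\chi$ and reflections invert it. This is the diagonal type.

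\subsection{Trees}
Here all nonzero $F_{ij}$ are one-dimensional, $\theta_{ij}\theta_{ji}=1$ along each edge, and $\theta_{ii}=1$ for each loop. As there are no cycles, we can write $\theta_{ij}=y_j/y_i$ with all $y_i\in\Bbbk^\times$. Then \eqref{eq-trace} becomes $Ay=-2y$. So the integer $\det(A+2)$ is zero. Hence $-2$ is a simple eigenvalue and the graph is bipartite. In particular, there are no loops, and the $\theta_{ij}$ are uniquely determined.

The trees of spectral radius $2$ are $\tilde D_m$, for $m\geq4$, and $\tilde E_6$, $\tilde E_7$, $\tilde E_8$, see \cite{Sm}. For each of them, a solution $y$ is obtained from a positive integral eigenvector for the eigenvalue $2$ by changing the signs on one part of the bipartition. On a tree, all characters $F_{ij}$ can be made trivial by a twist. So each of these graphs contributes exactly one class.

This proves Theorem~\ref{mainthm}(iv), and the proof of Theorem~\ref{mainthm} is complete.

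\section{Radical square zero Nakayama algebras}\label{s-nak}

Let $\Lambda_n$ be the path algebra of the oriented cycle with $n$ vertices modulo all paths of length $2$. Let $\mathscr{D}_n$ be the 2-category of all $\Lambda_n$-$\Lambda_n$-bimodules, so that $\mathscr{D}_1=\mathscr{D}$. By \cite{Jo2}, the two-sided cell of the identity in $\mathscr{D}_n$ again consists of the band bimodules.

\begin{theorem}\label{thm-nak}
For each $n\geq1$, there is a bijection between the equivalence classes of simple transitive 2-representations of $\mathscr{D}$ and those of $\mathscr{D}_n$. It matches the 2-representations whose apex is the cell of band bimodules.
\end{theorem}

Thus Corollary~\ref{cor-all} also parametrizes the simple transitive 2-representations of $\mathscr{D}_n$. We need an additive version of the usual Morita theory for separable algebras, cf.\ \cite[Chapter~7]{EGNO}.

\begin{lemma}\label{lem-morita}
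Let $\mathscr{B}$ be a $\Bbbk$-linear 2-category with two objects $\mathtt{i}$ and $\mathtt{j}$ and with additive, idempotent split morphism categories. Assume that $P:\mathtt{i}\to\mathtt{j}$ is left adjoint to $Q$ and that the counit $c:PQ\to\mathbbm{1}_{\mathtt{j}}$ has a section $s$. Then restriction is a bijection between the equivalence classes of simple transitive 2-representations of $\mathscr{B}$ and those of $\mathscr{B}(\mathtt{i},\mathtt{i})$.
\end{lemma}

\begin{proof}
The algebra 1-morphism $R=QP$ is separable, since $QsP$ is a bimodule section of its multiplication $QcP$. Hence tensor products over $R$ exist as images of idempotents, and each $R$-module is a summand of a free one. The diagram $PQPQ\rightrightarrows PQ\to\mathbbm{1}_{\mathtt{j}}$ is a coequalizer, split by $s$ and $sPQ$. So $c$ induces natural isomorphisms
\begin{equation}\label{eq-rt}
YP\otimes_RQZ\cong YZ.
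\end{equation}
Here $Y$ is a 1-morphism starting at $\mathtt{j}$, and $Z$ is a 1-morphism ending at $\mathtt{j}$ or an object over $\mathtt{j}$ in a 2-representation. These isomorphisms are associative by the interchange law.

Put $P_{\mathtt{j}}=P$, $Q_{\mathtt{j}}=Q$, $P_{\mathtt{i}}=Q_{\mathtt{i}}=\mathbbm{1}_{\mathtt{i}}$ and $R_{\mathtt{a}}=Q_{\mathtt{a}}P_{\mathtt{a}}$. Given a 2-representation $\cM$ of $\mathscr{B}(\mathtt{i},\mathtt{i})$, let $\widehat{\cM}(\mathtt{a})$ be the category of $R_{\mathtt{a}}$-modules in $\cM$. Let $Y:\mathtt{a}\to\mathtt{b}$ act as $Q_{\mathtt{b}}YP_{\mathtt{a}}\otimes_{R_{\mathtt{a}}}-$. By \eqref{eq-rt}, this is a 2-representation of $\mathscr{B}$ which restricts to $\cM$. It is finitary, as $\widehat{\cM}(\mathtt{j})=\mathrm{add}(RX)$ for an additive generator $X$ of $\cM$.

Let $\mathbf{N}$ be any 2-representation of $\mathscr{B}$ which restricts to $\cM$. By \eqref{eq-rt}, the functors $Q_{\mathtt{a}}$ define a morphism $\mathbf{N}\to\widehat{\cM}$. For $X\in\cM$ and $Z\in\mathbf{N}(\mathtt{j})$, it induces the isomorphism
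\[
\Hom(PX,Z)\cong\Hom(X,QZ)\cong\Hom_R(QPX,QZ).
\]
Each $Z$ is a summand of $PQZ$, and each $R$-module is a summand of some $QPX$. Hence $\mathbf{N}\to\widehat{\cM}$ is an equivalence. So restriction is bijective on equivalence classes of 2-representations.

Finally, each morphism $f$ in $\mathbf{N}(\mathtt{j})$ is a summand of $PQf$. It follows that a stable ideal $\mathcal{I}$ of $\cM$ extends uniquely to a stable ideal of $\mathbf{N}$, namely by $\{f\mid Qf\in\mathcal{I}\}$. Thus $\mathbf{N}$ is simple transitive if and only if $\cM$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nak}]
Let $\zeta$ be a primitive $n$-th root of unity. Using the primitive idempotents of $\Bbbk[g]/(g^n-1)$, we identify $\Lambda_n$ with the skew group algebra
\[
\Lambda=\Bbbk\langle x,g\rangle/(x^2,\ g^n-1,\ gx-\zeta xg)=\bigoplus_{i=0}^{n-1}Dg^i.
\]
Let $\mathscr{B}$ be the 2-category of all bimodules between the two algebras $D$ and $\Lambda$. Put $P={}_\Lambda\Lambda_D$ and $Q={}_D\Lambda_\Lambda$. The element $\xi=\sum_ig^i\otimes g^{-i}$ of $\Lambda\otimes_D\Lambda$ commutes with $\Lambda$.

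The bimodule $P$ is left adjoint to $Q$. The counit is the multiplication map, which has the section $1\mapsto\xi/n$. Also $Q$ is left adjoint to $P$, with unit $1\mapsto\xi$. The counit is the projection $\Lambda\to Dg^0$, which has the inclusion as a section. So Lemma~\ref{lem-morita} applies to both objects of $\mathscr{B}$, and we get the required bijection.

Each identity 1-morphism of $\mathscr{B}$ is a summand of $PQ$ or of $QP$. Hence both lie in one two-sided cell $\mathcal{J}$, the minimal one. It meets $\mathscr{D}$ and $\mathscr{D}_n$ in their cells of band bimodules. If $Y\in\mathscr{D}_n$ has no summand in $\mathcal{J}$, then neither has $QYP\in\mathscr{D}$, and $Y$ is a summand of $P(QYP)Q$. So a 2-representation of $\mathscr{B}$ which annihilates all bimodules without band summands in $\mathscr{D}$ does the same in $\mathscr{D}_n$. The converse follows by symmetry.
\end{proof}

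\begin{rmk}
We use \cite{JS} only for $n=1$, in Corollary~\ref{cor-all}. When comparing Theorem~\ref{thm-nak} with the localizations of cell 2-representations constructed there for $n>1$, one should bear in mind that the rotation of the quiver defines an invertible 1-morphism of $\mathscr{D}_n$. Therefore only rotation invariant collections of morphisms are stable under all of $\mathscr{D}_n$.
\end{rmk}

\end{document}
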